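# The transposition rule is one position from optimal, and gets there in near-optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transposition rule on a list of $n$ items with i.i.d. requests. For every request distribution, its stationary search cost is stochastically dominated by the search cost of the optimal list plus one. From every initial list, its average cost is at most $\mathrm{OPT}+1+\varepsilon$ after $\tilde O(n^3/\varepsilon^2)$ requests. The exponent $3$ is optimal, even among algorithms with unlimited memory. At a fixed time, the same guarantee holds after $\tilde O(n^4/\varepsilon^2)$ requests. The best previous results for general distributions were $\mathrm{OPT}+1$ for the stationary mean, and $\mathrm{OPT}+1250$ after $n^{29}$ requests.

## 1. Introduction

Items $1,\dots,n$, with $n\ge2$, are requested independently with probabilities $p_1\ge\dots\ge p_n\ge0$. In a list $\sigma$, a request for item $i$ costs its position $X_i(\sigma)$. The *transposition rule* then swaps $i$ with its predecessor, if it has one. Let $P$ be the transition matrix. When $p_n>0$, the chain is irreducible and reversible, with stationary law $\mu(\sigma)\propto\prod_i p_i^{-X_i(\sigma)}$.

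Let $R\sim p$. Then $R$ is the search cost in the optimal list, and $\mathrm{OPT}=\mathbb ER$. For a random list $\sigma\sim\nu$ independent of $R$, write $C_\nu=X_R(\sigma)$. Since no $k$ items have more total probability than items $1,\dots,k$, we always have $\mathbb P[C_\nu>k]\ge\mathbb P[R>k]$.

### Previous results

Rivest [10] conjectured that transposition is the best memoryless rule. The exact conjecture is false [2], which leaves two questions: how close to optimal is the rule, and how soon?

- Gamarnik and Momčilović [4] proved that the *logarithm* of the tail probability of the search cost is asymptotically optimal for power-law and geometric requests. They raised the question of rates of convergence.
- Coester [3] proved $\mathbb EC_\mu\le\mathrm{OPT}+1$ for every $p$, by a combinatorial injection. Using the spectral gap theorem of Greaves and Zhu [5], he showed that this cost is reached after $O(n^{a+4}\log n)$ requests when $p_n\ge n^{-a}$.
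- The mixing time is not bounded by any function of $n$. Nevertheless, Mizgerd [9] proved that for every $p$ and every initial list, the expected cost at times $t\ge n^{29}$ is at most $\mathrm{OPT}+1250$. This confirmed a conjecture of Coester.

### New results

**Theorem 1.** For every $p$ with $p_n>0$ and every $k$,
$$\mathbb P[R>k]\ \le\ \mathbb P[C_\mu>k]\ \le\ \mathbb P[R+1>k].$$

Summing over $k$ gives Coester's theorem. Theorem 1 also contains the finite-list theorem of [4], and for power laws it shows that the ratio of the tails themselves tends to one. Its proof takes about a page.

To measure how far a law $\nu$ is from satisfying Theorem 1, put
$$\Delta(\nu)=\sum_{k=1}^n\big(\mathbb P[C_\nu>k]-\mathbb P[R+1>k]\big)^+ .$$
In particular, $\mathbb EC_\nu\le \mathrm{OPT}+1+\Delta(\nu)$. Throughout, $\lesssim$ and $\gtrsim$ hide absolute constants.

**Theorem 2.** Let $p$ be arbitrary and $T\ge1$. Every law $\nu$ with $\|\nu P-\nu\|_{\rm TV}\le1/T$ satisfies
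$$\Delta(\nu)\ \lesssim\ \log^{7/2}(nT)\sqrt{\frac{n^3}{T}}+\log(nT)\,\frac{n^3}{T}.$$

**Corollary 3.** There is an absolute constant $\Gamma$ such that the following hold for every $p$, every initial law $\nu_0$ and every $\varepsilon\in(0,1]$.

(a) If $T\ge\Gamma\varepsilon^{-2}n^3\log^7(n/\varepsilon)$, then $\Delta\big(\frac1T\sum_{t<T}\nu_0P^t\big)\le\varepsilon$. Hence the expected average cost of the first $T$ requests is at most $\mathrm{OPT}+1+\varepsilon$.

(b) If $t\ge\Gamma\varepsilon^{-2}n^4\log^8(n/\varepsilon)$, then $\Delta(\nu_0P^t)\le\varepsilon$. Hence the expected cost at time $t$ is at most $\mathrm{OPT}+1+\varepsilon$.

Part (a) is immediate from Theorem 2, because the averaged law satisfies its hypothesis. Part (b) is proved in Section 6. The following simple bounds show that the dependence on $n$ in (a) is optimal up to logarithms.

**Proposition 4.** Let $n\ge4$. Call the expected average cost of the first $T$ requests, minus $\mathrm{OPT}$, the *excess*.

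(a) If $T\ge n$, every online algorithm that is not told the distribution has excess $\gtrsim\sqrt{n^3/T}$ for some distribution.

(b) If $T\ge n^2$, transposition has excess $\gtrsim n^3/T$ for some distribution and initial list.

Part (a) is a standard type of bound; compare Ailon [1]. Transposition is usually regarded as accurate but slow. Our results show that its worst-case time to reach average cost $\mathrm{OPT}+O(1)$ is, up to logarithms, that of the best algorithm with unlimited memory.

### Method

We write differences of request probabilities as telescoping sums along a window of the list. In equilibrium, the interior terms have a favourable sign and the end terms telescope again. Away from equilibrium, we bound the interior terms using the conditional entropy of the order inside the window. The remaining error is the net probability flow towards less sorted lists, which we bound by a contraction argument.

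Entropy production is a classical tool for nearly stationary laws [6]; see also [8]. Mizgerd [9] used it for this problem, together with a perturbation of $p$ and a count of inversions across thresholds. We use those two devices as well.

## 2. Telescoping, and the proof of Theorem 1

Assume $p_n>0$. Let $w_l(\sigma)$ be the request probability of the item in position $l$. Let $\sigma^l$ be $\sigma$ with positions $l,l+1$ swapped; we call $l\in[n-1]$ a *bond*. Thus $P(\sigma,\sigma^l)=w_{l+1}(\sigma)$ and $P(\sigma,\sigma)=w_1(\sigma)$.

For a nonnegative measure $\nu$, write $\nu(h)=\sum_\sigma\nu(\sigma)h(\sigma)$, and let $|\nu|$ be its mass. The net flow from $\sigma$ to $\sigma^l$ is
$$J_l(\sigma)=\nu(\sigma)w_{l+1}(\sigma)-\nu(\sigma^l)w_l(\sigma).$$

An *edge* $e=\{\sigma,\sigma^l\}$ moves two items, which we always call $u<v$. Its *sorted end* $\sigma_e$ is the one where $u$ precedes $v$. Let $x_e=\nu(\sigma_e)$, and let $y_e$ be the mass of the other end. The net flow towards the sorted end is
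$$J_e=p_uy_e-p_vx_e .$$
Put $\|J\|=\sum_e|J_e|$. For $\nu=\mu$, all these flows vanish.

With $w=w(\sigma)$, we have
$$\nu(\sigma)(w_{l+1}-w_l)=w_l\big(\nu(\sigma^l)-\nu(\sigma)\big)+J_l(\sigma),\tag{1}$$
$$\nu(\sigma)(w_{l+1}-w_l)\le w_{l+1}\big(\nu(\sigma^l)-\nu(\sigma)\big)+4J_l(\sigma)^+.\tag{2}$$
The first is an identity. The second says that $2ay-by-ax\le4(ay-bx)^+$ for $a,b>0$ and $x,y\ge0$. The left side is at most $(a/b)(ay-bx)$, which settles the case $a\le4b$. If $a>4b$, then either $x\ge2y$ and the left side is nonpositive, or $x<2y$ and $ay-bx\ge ay/2$.

A *window* assigns to each list $\sigma$ a possibly empty interval of positions $I(\sigma)$, subject to two conditions:

- **(W1)** Rearranging the items in positions $I(\sigma)$ does not change $I(\sigma)$.
- **(W2)** For every $l$, the sets $I(\sigma)$ and $I(\sigma^l)$ agree outside $\{l,l+1\}$.

Let $\partial I(\sigma)$ be the set of bonds $l$ for which exactly one of $l,l+1$ lies in $I(\sigma)$. Define
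$$G_I(\sigma)=\sum_{l:\ l,\,l+1\in I(\sigma)}(w_{l+1}-w_l).$$
For an item $c$ and a position $k$, the following is a window:
$$I_{c,k}=\begin{cases}\{l:X_c<l\le k\}&\text{if }c\ge k,\\ \{l:k\le l<X_c\}&\text{if }c<k.\end{cases}$$

**Lemma 5.** For every law $\nu$ and every $k\in[n]$,
$$\mathbb P[C_\nu>k]-\mathbb P[R+1>k]\le\sum_{c=1}^n\nu(G_{I_{c,k}})+8\|J\|.$$

*Proof.* The left side equals $\sum_{c<k}p_c-\nu(w_1+\dots+w_k)$. The sets $\{c<k:X_c\ge k\}$ and $\{c\ge k:X_c<k\}$ have equal size, and $w_k=\sum_cp_c1_{X_c=k}$. So the left side equals
$$\sum_{c\ge k}\nu\big((w_k-p_c)1_{X_c<k}-p_c1_{X_c=k}\big)+\sum_{c<k}\nu\big((p_c-w_k)1_{X_c>k}-p_c1_{X_c=k}\big).$$
Let $\|J\|_c$ be the sum of $|J_e|$ over the edges that move $c$.

Suppose $c\ge k$. On $\{X_c<k\}$ we have $w_k-p_c=G_{I_{c,k}}+(w_{l+1}-w_l)$ with $l=X_c$. By (1), the last term contributes at most
$$p_c\big(\nu(1<X_c\le k)-\nu(X_c<k)\big)+\|J\|_c\le p_c\,\nu(X_c=k)+\|J\|_c .$$

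Suppose $c<k$. On $\{X_c>k\}$ we have $p_c-w_k=G_{I_{c,k}}+(w_{l+1}-w_l)$ with $l=X_c-1$. By (2), the last term contributes at most
$$p_c\big(\nu(k\le X_c<n)-\nu(X_c>k)\big)+4\|J\|_c\le p_c\,\nu(X_c=k)+4\|J\|_c .$$

Sum over $c$ and use $\sum_c\|J\|_c=2\|J\|$. ∎

*Proof of Theorem 1.* Take $\nu=\mu$, so that $J=0$ and $y_e\le x_e$ on every edge. For any window, the event $\{l,l+1\in I\}$ is invariant under $\sigma\mapsto\sigma^l$. Hence $\mu(G_I)$ is a sum of terms $(p_u-p_v)(y_e-x_e)\le0$. Lemma 5 gives the upper bound, and the lower bound was noted in Section 1. ∎

## 3. The entropy of a window

In Sections 3 and 4 we assume
$$T\ge n^2,\qquad p_n\ge T^{-2},\qquad\Lambda=5\log T.\tag{3}$$
For a measure $\nu$, put
$$m=|\nu|,\qquad\alpha=(\nu-\nu P)^+,\qquad\beta=(\nu P-\nu)^+ .$$
Call $\nu$ *admissible* if it is strictly positive, $m\le1$, $\nu P\le2\nu$, and $|\alpha|\le2/T$. Then $|\beta|=|\alpha|\le 2/T$ and $\beta\le\nu$.

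For every function $h$,
$$\beta(h)-\alpha(h)=\sum_{\sigma,l}\nu(\sigma)w_{l+1}(\sigma)\big(h(\sigma^l)-h(\sigma)\big).\tag{4}$$
Equivalently, the right side is the sum over edges of the net flow times the increment of $h$.

**Lemma 6.** For every admissible $\nu$ and every window $I$,
$$\nu(G_I)\le\Lambda\sum_\sigma\sum_{l\in\partial I(\sigma)}J_l(\sigma)^++\Lambda\,\beta(|I|)+3nm\,\mathrm e^{-\Lambda}.$$

*Proof.* Let the *cell* $[\sigma]$ be the set of the $|I(\sigma)|!$ lists obtained by rearranging positions $I(\sigma)$. By (W1), the cells partition the state space. We apply (4) to
$$h(\sigma)=\log\frac{\nu([\sigma])}{\nu(\sigma)}\ge0 .$$

Call $(\sigma,l)$ *interior* if $l,l+1\in I(\sigma)$. By (W1), this holds for $(\sigma,l)$ exactly when it holds for $(\sigma^l,l)$. Since $s\log(s/s')\ge s-s'$, the interior pairs contribute to (4) at least
$$\sum_{\text{interior}}w_{l+1}(\sigma)\big(\nu(\sigma)-\nu(\sigma^l)\big)=\nu(G_I).$$

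For a non-interior pair, let the *subcell* $[\sigma]_l$ consist of the lists obtained by rearranging positions $I(\sigma)\setminus\{l,l+1\}$. Write $h=h_l+g_l$, where
$$h_l(\sigma)=\log\frac{\nu([\sigma]_l)}{\nu(\sigma)},\qquad g_l(\sigma)=\log\frac{\nu([\sigma])}{\nu([\sigma]_l)} .$$

By (W2), the swap at $l$ maps each subcell bijectively onto a subcell. Also, $w_{l+1}$ is constant on each subcell. The contribution of $h_l$ from one subcell is therefore a positive multiple of the relative entropy between two conditional laws of $\nu$. In particular, it is nonnegative.

The function $g_l$ is nonnegative and vanishes unless $l\in\partial I(\sigma)$. Its total contribution is
$$-\sum_\sigma\sum_{l\in\partial I(\sigma)}J_l(\sigma)g_l(\sigma).$$
Since $J_l(\sigma)\le\nu(\sigma)$,
$$J_l(\sigma)g_l(\sigma)\le\Lambda J_l(\sigma)^++\nu(\sigma)\mathrm e^{g_l(\sigma)-\Lambda}.$$
Each cell has at most two boundary bonds, and at most $n$ subcells for each of them. So the last terms sum to at most $2nm\,\mathrm e^{-\Lambda}$.

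It remains to bound the left side of (4), which is at most $\beta(h)$. If $I=\emptyset$, then $h=0$. Otherwise $\Lambda|I|\ge\Lambda+\log|I|!$. In both cases $(h-\Lambda|I|)^+\le \mathrm e^{h-\Lambda}/|I|!$. Since $\beta\le\nu$ and $\nu(\mathrm e^h/|I|!)=m$, we obtain $\beta(h)\le\Lambda\beta(|I|)+m\,\mathrm e^{-\Lambda}$. ∎

Define the *backward flow* by
$$\mathcal J(\nu)=\sum_eJ_e^-,\qquad\text{where } s^-=\max(-s,0).$$

**Lemma 7.** Every admissible law $\nu$ satisfies $\Delta(\nu)\lesssim\Lambda\big(n\mathcal J(\nu)+n^3/T\big)$.

*Proof.* Apply Lemma 6 to each window in Lemma 5. Every boundary edge of $I_{c,k}$ either moves $c$, or is located at bond $k-1$ or $k$. Thus each edge occurs for $O(n)$ pairs $(c,k)$. Summing over $c$ and $k$ gives $\Delta(\nu)\lesssim\Lambda(n\|J\|+n^3/T)$.

Applying (4) to the number of inversions gives $\sum_eJ_e\le n^2/T$. Hence $\|J\|\le 2\mathcal J(\nu)+n^2/T$. ∎

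To bound $\mathcal J$ we need one more window. Fix items $i<j$. They are *inverted* on the event $A_{ij}=\{X_j<X_i\}$. We use the following notation:

- $d_{ij}=(X_i-X_j-1)^+$ and $z_{ij}=\nu(X_i=X_j+1)$.
- $\mathcal B_{ij}$ is the set of edges that move $i$ or $j$ and have both ends in $A_{ij}$.
- $\mathcal B_{ij}^*$ is the set of edges in $\mathcal B_{ij}$ whose items satisfy $u\le i<j\le v$.

**Lemma 8.** For admissible $\nu$,
$$(p_i-p_j)\nu(A_{ij})\le2p_iz_{ij}+2\Lambda\Big(\sum_{e\in\mathcal B_{ij}}J_e^-+\sum_{e\in\mathcal B^*_{ij}}J_e^++(\alpha+\beta)(d_{ij})\Big)+3nm\,\mathrm e^{-\Lambda}.$$

*Proof.* Use the window $I=\{l:X_j<l<X_i\}$, which has size $d_{ij}$. On $A'=\{I\ne\emptyset\}$ we have $\partial I=\{X_j,X_i-1\}$ and
$$p_i-p_j=G_I+\sum_{l\in\partial I}(w_{l+1}-w_l).$$
Apply (1) at $l=X_j$ and (2) at $l=X_i-1$. In each case the map $\sigma\mapsto\sigma^l$ injects $A'$ into $A_{ij}$, so
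$$\sum_{\sigma\in A'}\big(\nu(\sigma^l)-\nu(\sigma)\big)\le\nu(A_{ij}\setminus A')=z_{ij}.$$
These terms contribute at most $(p_j+p_i)z_{ij}$. The event $A_{ij}\setminus A'$ contributes $(p_i-p_j)z_{ij}$.

The pairs $(\sigma,l)$ with $l\in\partial I(\sigma)$ are exactly the edges of $\mathcal B_{ij}$, oriented so that an item $c$ leaves the window. Let $O_e$ be the net flow in that direction. Lemma 6 now gives
$$(p_i-p_j)\nu(A_{ij})\le2p_iz_{ij}+(\Lambda+4)\sum_{e\in\mathcal B_{ij}}O_e^++\Lambda\beta(d_{ij})+3nm\,\mathrm e^{-\Lambda}.$$
There are three kinds of edge.

1. The item $c<i$ crosses $i$, or the item $c>j$ crosses $j$. Then $O_e=-J_e$, so $O_e^+=J_e^-$.
2. The item $c<i$ crosses $j$, or the item $c>j$ crosses $i$. Then $O_e=J_e$ and $e\in\mathcal B_{ij}^*$.
3. We have $i<c<j$. Then $O_e=J_e$, so $O_e^+=O_e+J_e^-$.

Let $N$ count the items $c$ in the window with $i<c<j$. It drops by one along each oriented edge of the third kind, and it is constant along all other edges. By (4), the sum of $O_e$ over edges of the third kind is $\alpha(N)-\beta(N)\le\alpha(d_{ij})$. Finally, $\Lambda+4\le2\Lambda$. ∎

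## 4. An energy adapted to a time scale

The natural energy charges $\log(p_i/p_j)$ for each inverted pair. We remove from it the probability gaps that are too small to matter on a given time scale $\tau>0$.

Call $r\in[n-1]$ *slow* if there are $i\le r<j$ with $p_i-p_j\le(j-i)/\tau$. The slow indices form the union of the corresponding intervals $\{i,\dots,j-1\}$. A minimal subcover covers each index at most twice, so
$$\sum_{r\text{ slow}}(p_r-p_{r+1})\le 2n/\tau.\tag{5}$$

Let $\lambda_r=0$ for slow $r$, and $\lambda_r=\log(p_r/p_{r+1})$ otherwise. Define
$$\kappa_{ij}=\sum_{i\le r<j}\lambda_r,\qquad H=H_\tau=\sum_{i<j}\kappa_{ij}1_{A_{ij}}.$$
Note that $0\le\kappa_{ij}\le\log(p_i/p_j)\le\Lambda$. For admissible $\nu$, put
$$D=\alpha(H)+\frac{\Lambda n}{T}+\frac{nm}{\tau}.\tag{6}$$

**Lemma 9.** There are numbers $B_e\ge0$ with $\sum_eB_e+\beta(H)\lesssim D$ such that
$$J_e^-\le\sqrt{B_ep_vx_e},\qquad J_e^+\le\sqrt{B_ep_vx_e}+\frac{2B_e}{1-\mathrm e^{-\kappa_{uv}}},\tag{7}$$
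where the second bound applies when $\kappa_{uv}>0$. In particular, $\mathcal J(\nu)\lesssim\sqrt{mD}$.

*Proof.* Let $F_i=\sum_{r\ge i,\ r\text{ slow}}(p_r-p_{r+1})$. For an edge $e$, write $x=x_e$, $y=y_e$, $\rho=\mathrm e^{\kappa_{uv}}$ and $f=F_u-F_v$. Define
$$B_e=J_e\log(\rho y/x)+(x-y)f .$$

*The sum over edges.* The terms $(x-y)f$ telescope along each list. By (5), their sum is at most $mF_1\le2nm/\tau$. By (4), the remaining terms sum to
$$\alpha(\log\nu+H)-\beta(\log\nu+H).$$
We have $\alpha(\log\nu)\le0$. Since $\beta\le\nu$ and $-\log\nu\le n\Lambda+\mathrm e^{-n\Lambda}/\nu$,
$$\beta(-\log\nu)\le 2n\Lambda/T+n!\,\mathrm e^{-n\Lambda}\lesssim n\Lambda/T.$$
This proves $\sum_eB_e+\beta(H)\lesssim D$.

*A single edge.* Put $\gamma=p_u-\rho p_v\ge0$. We first show that
$$\gamma/\rho\le f\le\gamma.\tag{8}$$
Let $q_i=\exp\sum_{r\ge i}\lambda_r$ and $\theta_i=p_i/q_i$. Both sequences are nonincreasing, and $F_r-F_{r+1}=q_r(\theta_r-\theta_{r+1})$ for every $r$. So $f$ lies between $q_v(\theta_u-\theta_v)=\gamma/\rho$ and $q_u(\theta_u-\theta_v)=\gamma$, as claimed.

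Let $Z=p_v(\rho y-x)$. Then $J_e=Z+\gamma y$, and
$$B_e=Z\log(\rho y/x)+\big[\gamma y\log(\rho y/x)+(x-y)f\big].$$
We bound the bracket using (8).

- If $x\ge y$, it is at least $\gamma(y-x/\rho)+\gamma(x-y)/\rho=\gamma y(1-1/\rho)$.
- If $x<y$, then $\gamma y\log(y/x)\ge(y-x)f$, so it is at least $\gamma y\log\rho\ge\gamma y(1-1/\rho)$.

Since $(s-s')\log(s/s')\ge(s-s')^2/\max(s,s')$, we conclude that
$$B_e\ge\frac{Z^2}{p_vx+Z^+}+\gamma y(1-1/\rho)\ge0 .$$
Thus $Z^-\le\sqrt{B_ep_vx}$, $Z^+\le\sqrt{B_ep_vx}+B_e$, and $\gamma y(1-1/\rho)\le B_e$. These imply (7).

The last assertion follows by Cauchy–Schwarz, because $\sum_ep_vx_e\le m$. ∎

**Lemma 10.** There is an absolute constant $\Gamma_0$ such that $\nu(H)\le\Gamma_0\Lambda^3\tau D$ for every admissible $\nu$ and every $\tau>0$.

*Proof.* For $i<j$, put $\omega_{ij}=\kappa_{ij}/(p_i-p_j)$, with $\omega_{ij}=0$ if $\kappa_{ij}=0$. Extend $\omega$ and $\kappa$ symmetrically.

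If $\kappa_{ij}>0$, then some $r\in[i,j)$ is not slow, so $p_i-p_j>(j-i)/\tau$. Also, $s\log s/(s-1)\le1+\log s$ for $s>1$. Hence
$$\omega_{ij}\le\frac{\tau\kappa_{ij}}{|i-j|},\qquad\max(p_i,p_j)\,\omega_{ij}\le2\Lambda.\tag{9}$$

Multiply Lemma 8 by $\omega_{ij}$, sum over the pairs with $\kappa_{ij}>0$, and insert (7). The left side becomes $\nu(H)$. The right side has four types of term.

*(i) The first and last terms.* We have $\sum z_{ij}\le nm$ and $\omega_{ij}\le1/p_n\le T^2$. Together with (9), this bounds their total by $O(\Lambda nm)\lesssim\Lambda\tau D$.

*(ii) The terms with $d_{ij}$.* Fix a list and an index $r$. Let $V_r$ count the inverted pairs with $i\le r<j$, so that $H=\sum_r\lambda_rV_r$. For $i\le r$, let $a_i$ count the items $c>r$ ahead of $i$. For $j>r$, let $b_j$ count the items $c\le r$ behind $j$. Then $d_{ij}\le a_i+b_j$ and $\sum a_i=\sum b_j=V_r$. By (9),
$$\sum_{i<j}\omega_{ij}d_{ij}\le\tau\sum_r\lambda_r\sum_{i\le r<j}\frac{a_i+b_j}{j-i}\lesssim\Lambda\tau H .$$
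Since $(\alpha+\beta)(H)\lesssim D$, these terms contribute $O(\Lambda^2\tau D)$.

*(iii) The terms linear in $B_e$.* If $e\in\mathcal B^*_{ij}$, then $\kappa_{uv}\ge\kappa_{ij}$. Therefore
$$\frac{\omega_{ij}}{1-\mathrm e^{-\kappa_{uv}}}\le\frac{\tau}{j-i}\cdot\frac{\kappa_{ij}}{1-\mathrm e^{-\kappa_{ij}}}\le\frac{2\Lambda\tau}{j-i}.$$
Moreover, $i=u$ or $j=v$. For a fixed edge, the sum over such pairs is thus $O(\Lambda^2\tau)$. These terms contribute $O(\Lambda^3\tau D)$.

*(iv) The square-root terms.* Let $W_c(\sigma)$ be the sum of $\omega_{cc'}$ over the items $c'$ inverted with $c$ in $\sigma$. Expand $W_c^2$, and order the two indices by their distance from $c$. By (9),
$$p_cW_c^2\le2\sum_{c'\text{ inverted with }c}\frac{\tau\kappa_{cc'}}{|c-c'|}\sum_{0<|c''-c|\le|c'-c|}p_c\omega_{cc''}\le8\Lambda\tau\sum_{c'\text{ inverted with }c}\kappa_{cc'} .$$
Hence $\sum_cp_cW_c^2\le16\Lambda\tau H$.

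If $e\in\mathcal B_{ij}$, then the pair $(i,j)$ is inverted in $\sigma_e$ and contains $u$ or $v$. The square-root terms are therefore at most a constant times
$$\Lambda\sum_e\sqrt{B_ep_vx_e}\,\big(W_u(\sigma_e)+W_v(\sigma_e)\big)\lesssim\Lambda\sqrt{D\cdot\nu\Big(\sum_cp_cW_c^2\Big)}\lesssim\sqrt{\Lambda^3\tau D\,\nu(H)} .$$
Here we used Cauchy–Schwarz, the inequality $p_v\le p_u$, and the fact that each item has at most two neighbours in a list.

Altogether, $\nu(H)\lesssim\Lambda^3\tau D+\sqrt{\Lambda^3\tau D\,\nu(H)}$. The lemma follows. ∎

## 5. Proof of Theorem 2

**Reductions.** Since $\Delta\le n$, we may assume $T\ge n^2$. Replace each $p_i$ by $(1-1/T)p_i+1/(nT)$. This preserves the order of the probabilities and changes $\Delta(\nu)$ by at most $2n/T$. Now (3) holds, and $\|\nu P-\nu\|_{\rm TV}\le2/T$. If $\nu P=\nu$, then Theorem 1 applies, so assume $\nu P\ne\nu$.

Let
$$S=(2\,\mathrm{Id}-P)^{-1}=\sum_{s\ge0}2^{-s-1}P^s.$$
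This Markov kernel commutes with $P$. For every nonzero measure $\xi\ge0$, the measure $\xi S$ is strictly positive and satisfies $\xi SP\le2\xi S$. Thus $\nu S$ is admissible. Also $\|\nu S-\nu\|_{\rm TV}\le2/T$, so $|\Delta(\nu S)-\Delta(\nu)|\le2n/T$. By Lemma 7, it suffices to prove
$$\mathcal J(\nu S)\lesssim\Lambda^{5/2}\sqrt{n/T}.\tag{10}$$

**Splitting $\nu$ by age.** We view $\nu$ as the occupation measure of a killed chain, and split it according to the time since birth. Define
$$Q(\sigma,\sigma')=P(\sigma,\sigma')\min\Big(1,\frac{\nu(\sigma')}{\nu P(\sigma')}\Big),$$
where the minimum is taken to be $1$ if $\nu P(\sigma')=0$. Then $\nu Q=\min(\nu,\nu P)$, so
$$\nu(\mathrm{Id}-Q)=\eta_0:=(\nu-\nu P)^+.$$
We have $0\le Q\le P$ and $Q\ne P$, and $P$ is irreducible. So $Q$ has spectral radius less than one.

Set $L=\lceil\log_2n\rceil$, $M=\lceil L\log_2T\rceil$ and $T_s=2^{s/L}$. Define nonzero nonnegative measures by
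$$\xi_s=\eta_s\big((1+1/T_s)\mathrm{Id}-Q\big)^{-1},\qquad\eta_{s+1}=\xi_s/T_s\qquad(0\le s<M),$$
and $\xi_M=\eta_M(\mathrm{Id}-Q)^{-1}$. With $\eta_{M+1}=0$, we have $\xi_s(\mathrm{Id}-Q)=\eta_s-\eta_{s+1}$ for all $s\le M$. It follows that the masses $|\eta_s|$ are nonincreasing, and that
$$\sum_{s=0}^M\xi_s=\nu,\qquad\xi_s-\xi_sP\le\eta_s,\qquad|\eta_s|\le\frac2T,\qquad m_s:=|\xi_s|\le\frac{2T_s}T .$$
For $s=M$, the last bound holds because $T_M\ge T$.

Put $\bar\xi_s=\xi_sS$ and $\bar\eta_s=\eta_sS$. Each $\bar\xi_s$ is admissible, and its measure $\alpha$ is at most $\bar\eta_s$.

**Contraction.** Let $s<M$ and $\tau\le T_s/(2\Gamma_0\Lambda^3)$. Lemma 10, applied to $\bar\xi_s$, gives
$$\bar\eta_{s+1}(H_\tau)\le\frac{\Gamma_0\Lambda^3\tau}{T_s}\Big(\bar\eta_s(H_\tau)+\frac{\Lambda n}T+\frac{nm_s}\tau\Big)\le\frac12\bar\eta_s(H_\tau)+O\Big(\frac{\Lambda^3n}T\Big).\tag{11}$$

Now fix $s$ with $L\le s\le M$, and take $\tau=T_s/(4\Gamma_0\Lambda^3)$. Since $T_{s-L}=T_s/2$, inequality (11) applies at each of the indices $s-L,\dots,s-1$. Starting from the trivial bound $\bar\eta_{s-L}(H_\tau)\le\Lambda n^2/T$, we obtain
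$$\bar\eta_s(H_\tau)\lesssim\Lambda^3n/T.$$
Also $nm_s/\tau\lesssim\Lambda^3n/T$. So the quantity (6) for $\bar\xi_s$ is $O(\Lambda^3n/T)$, and Lemma 9 gives
$$\mathcal J(\bar\xi_s)\lesssim\sqrt{m_s\Lambda^3n/T}.$$
The same bound holds for $s<L$, because then $\mathcal J(\bar\xi_s)\le m_s\le4/T$.

Finally, $\mathcal J$ is subadditive and $\sum_s\sqrt{m_s}\le\sqrt{M+1}\lesssim\Lambda$. This proves (10), and hence Theorem 2. ∎

## 6. Fixed times: proof of Corollary 3(b)

We show that $\nu_0P^t$ is itself nearly stationary. We use the following case of a theorem of Liskevich and Perelmuter [7].

> If $P$ is a finite Markov kernel that is reversible with respect to $\mu$, and $1<q<\infty$, then $\mathrm e^{-z(\mathrm{Id}-P)}$ is a contraction on complex $L^q(\mu)$ whenever $|\arg z|\le\arccos|1-2/q|$.

Replace each $p_i$ by $(1-t^{-2})p_i+t^{-2}/n$. By coupling the requests, this changes $\Delta(\nu_0P^t)$ by $O(n/t)$. There is now an integer $K\lesssim n^2\log(nt)$ with
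$$K\ge\max\big(n,\ \log t,\ \log(1/\min_\sigma\mu(\sigma))\big).$$
By taking $\Gamma$ large, we may assume that $t/K^2$ exceeds any given absolute constant.

**Step 1: the spectrum of $P$ lies in $[-1+1/n,\,1]$.** Let $g$ be real with $\mu(g^2)=1$, and put $\nu=g^2\mu$. By reversibility,
$$\langle g,(\mathrm{Id}+P)g\rangle_\mu\ge2\nu(w_1)+\sum_e\big(\sqrt{p_uy_e}-\sqrt{p_vx_e}\big)^2 .$$
Each square equals $(p_u-p_v)(y_e-x_e)+(\sqrt{p_ux_e}-\sqrt{p_vy_e})^2$. So, for any $k$, the edges at bonds $l<k$ contribute at least $\nu(w_k-w_1)$. The right side is therefore at least $\max_k\nu(w_k)\ge1/n$.

**Step 2: continuous time.** Let $A=\mathrm{Id}-P$, $f=\nu_0/\mu$ and $q=1+1/K$. Then $\|f\|_q\le\mathrm e$ and $\|f\|_2\le\mathrm e^{K/2}$. The half-angle of the sector above has sine $2\sqrt{q-1}/q>K^{-1/2}$. So the sector contains the disc of radius $t/\sqrt K$ about $t$. Cauchy's estimate gives
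$$\|A^r\mathrm e^{-tA}f\|_1\le\mathrm e\,r!\,(\sqrt K/t)^r\qquad(r\ge0).\tag{12}$$

**Step 3: discrete time.** Write $(1-z)^t\mathrm e^{tz}=\sum_r\psi_rz^r$. Since $|1-z|^2\le\exp(|z|^2-2\operatorname{Re}z)$, this function has modulus at most $\mathrm e^{t|z|^2/2}$. Thus $\psi_0=1$, and $|\psi_r|\le(\mathrm et/r)^{r/2}$ for $r\ge1$. Define $\phi$ by
$$(1-z)^t=\mathrm e^{-tz}\sum_{r<K}\psi_rz^r+\phi(z).$$
By (12),
$$\Big\|\sum_{r<K}\psi_rA^{r+1}\mathrm e^{-tA}f\Big\|_1\le\frac{\mathrm e\sqrt K}t\sum_{r<K}(r+1)\Big(\frac{\mathrm eK^2}t\Big)^{r/2}\lesssim\frac{\sqrt K}t .$$

We claim that $|\phi|\le2\mathrm e^{-2K}$ on $[0,2-1/n]$, an interval that contains the spectrum of $A$ by Step 1.

- If $tz\le4K$, then $|\psi_r|z^r\le(16\mathrm eK/t)^{r/2}\le\mathrm e^{-2r}$ for all $r\ge K$. Summing this tail proves the claim.
- If $tz>4K$, then $|1-z|^t\le\max(\mathrm e^{-4K},\mathrm e^{-t/n})=\mathrm e^{-4K}$. For $r<K$ we have $4\mathrm er\le t$, so $|\psi_r|z^r\le(tz/2)^r/r!$. Hence $|\phi(z)|\le\mathrm e^{-4K}+\mathrm e^{-tz/2}$, which proves the claim.

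By the spectral theorem,
$$\|A\phi(A)f\|_1\le\|A\phi(A)f\|_2\le4\mathrm e^{-3K/2}\le4/t.$$
The density of $\nu_0P^t-\nu_0P^{t+1}$ is $AP^tf$. Consequently,
$$\|\nu_0P^{t+1}-\nu_0P^t\|_{\rm TV}\lesssim\frac{\sqrt K}{t}\lesssim\frac{n\sqrt{\log(nt)}}t .$$
Theorem 2 now gives
$$\Delta(\nu_0P^t)\lesssim\log^4(nt)\Big(\frac{n^2}{\sqrt t}+\frac{n^4}{t}\Big).$$
For $\Gamma$ large enough, this yields $\Delta(\nu_0P^t)\le\varepsilon$. ∎

## 7. Lower bounds: proof of Proposition 4

Sorting by adjacent swaps shows that the expected cost of a fixed list, minus $\mathrm{OPT}$, is the sum of $|p_i-p_j|$ over its wrongly ordered pairs.

**(a)** Form $h=\lfloor n/2\rfloor$ disjoint pairs of items, and let $\delta=\frac18\sqrt{n/T}$. Choose independent uniform signs $s_1,\dots,s_h$. Give the two items of pair $a$ the probabilities $(1+s_a\delta)/n$ and $(1-s_a\delta)/n$. Give any leftover item probability $1/n$.

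Fix $a\ne b$, and condition on $s_a\ne s_b$ and on all other signs. The two remaining request distributions have $\chi^2$-divergence, and hence relative entropy, at most $32\delta^2/n=1/(2T)$. By Pinsker's inequality, the two laws of the first $T$ requests are within total variation distance $1/2$.

So at each time $t\le T$, any algorithm misorders the first items of pairs $a$ and $b$ with conditional probability at least $1/4$. Averaged over the signs, its excess is at least
$$\binom h2\cdot\frac18\cdot\frac{2\delta}n\gtrsim\sqrt{n^3/T}.$$
Some choice of signs does at least this badly.

**(b)** Let $h=\lfloor n/3\rfloor$. Start with $h$ items of probability $0$ ahead of $h$ items of probability $h/(2T)$. Give the remaining mass to the other items.

There are initially $h^2$ wrongly ordered pairs between the two groups. Only a request to the second group can remove one, and each request removes at most one. The expected number of such requests by time $T$ is $h^2/2$. The excess is therefore at least $(h^2/2)\cdot h/(2T)\gtrsim n^3/T$. ∎

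## 8. What remains open

The logarithmic factors in Theorem 2 are not optimized. For the cost at one fixed time, the optimal exponent lies between $3$ and $4$, and we have not determined it. All our results concern finite lists. Theorem 1 is uniform in $n$, but we have not treated the infinite-list dynamics also studied in [4].
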